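\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\theoremstyle{remark}
\newtheorem{rema}[prop]{Remark}

\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Hs}{\mathrm{H}}
\newcommand{\Ls}{\mathrm{L}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Spectral gap for hyperbolic potentials]{A short proof of the spectral gap for hyperbolic potentials of interval maps}
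\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Rivera-Letelier proved that, for a topologically exact smooth multimodal map and a hyperbolic H\"older potential, the transfer operator has a spectral gap, the equilibrium state is unique and exponentially mixing, and the pressure is real analytic.
We give a short and self-contained proof.
It uses neither Pesin theory nor a quasi-compactness theorem, and it only requires the map to be Lipschitz.
\end{abstract}

\maketitle

\section{Introduction}
This note concerns the equilibrium states of a multimodal interval map~$f$.
Write $P(f,\varphi)$ for the pressure of a potential~$\varphi$, and $S_n(\varphi)$ for the sum $\varphi+\varphi\circ f+\dots+\varphi\circ f^{n-1}$.
The potential is called \emph{hyperbolic} if
\begin{equation}
\label{e:hyperbolic}
\sup \frac1n S_n(\varphi)<P(f,\varphi)\quad\text{for some } n\ge1.
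\end{equation}
For potentials of bounded variation, conditions of this kind have long been known to give a complete thermodynamic formalism~\cite{HK82,BK90,DKU90,LSV98}.
A H\"older function need not have bounded variation.
The H\"older case was treated by Bruin and Todd~\cite{BT08} under hypotheses on the distortion of the map and on the range of the potential, and by Li and Rivera-Letelier~\cite[Theorem~B]{LRL14} without these hypotheses.

The proof in~\cite{LRL14} has four stages.
The pressure is first computed from iterated preimages, using Pesin theory, Katok's horseshoes, and a count of preimages near critical points.
A conformal measure is then built by the Patterson--Sullivan method.
Next, Keller's quasi-compactness theorem~\cite{Kel85} is applied and the peripheral spectrum is analyzed.
Finally, uniqueness is taken from a theorem of Dobbs~\cite{Dob15}, which again rests on Pesin theory.
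Later variants of the result~\cite{Zha15,CM26} also rely on the theorems of Keller and Dobbs.

We show that none of this machinery is needed.
The argument is as follows.
\begin{itemize}
\item
Let $r$ be the spectral radius of the transfer operator on bounded functions.
Jensen's inequality gives $r\ge\exp(P(f,\varphi))$.
We do not try to prove equality at this point.
\item
Positivity gives an eigenfunctional for~$r$.
By the previous inequality and~\eqref{e:hyperbolic}, it defines an atom-free conformal measure.
\item
One oscillation estimate and topological exactness show that an iterate of the normalized operator strictly contracts the real functions of mean zero, in an explicit norm.
This is the spectral gap.
\item
The resulting invariant measure has free energy~$\log r$, so $r=\exp(P(f,\varphi))$ and the measure is an equilibrium state.
Perturbing the eigenvalue gives analyticity, and analyticity gives uniqueness.
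\end{itemize}
Beyond basic measure theory and functional analysis, we quote two textbook results: the Kolmogorov--Sinai theorem, and the perturbation theorem for a simple eigenvalue.
Each is stated where it is used.

\subsection{Interval maps}
Let $I$ be a compact interval.
A \emph{multimodal map} is a continuous non-injective map $f\colon I\to I$ such that $I$ splits into finitely many intervals where $f$ is one-to-one.
We call $(f,X)$ an \emph{admissible pair} if:
\begin{itemize}
\item $f$ is a Lipschitz multimodal map;
\item $X\subset I$ is compact, has at least two points, and $f^{-1}(X)=X$;
\item $f$ is \emph{topologically exact} on~$X$: each nonempty relatively open subset of~$X$ is mapped onto~$X$ by some iterate of~$f$.
\end{itemize}
The class $\sA$ of~\cite{LRL14} consists of the multimodal maps with H\"older derivative and finitely many critical points whose Julia set~$J(f)$ is completely invariant and has at least two points.
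So if $f\in\sA$ is topologically exact on~$J(f)$, then $(f,J(f))$ is admissible.

\subsection{Keller spaces}
\label{ss:keller}
Let $\mu$ be a Borel probability measure on~$X$ without atoms.
We write $\|\cdot\|_1$ and $\|\cdot\|_\infty$ for the norms of $\Ls^1(\mu)$ and $\Ls^\infty(\mu)$.
Let $d(x,y)$ be the measure of the closed interval with endpoints $x$ and~$y$, and put $B_d(x,\eps):=\{y\in X: d(x,y)<\eps\}$.
For a measurable function $\psi\colon X\to\C$ and a Borel set $W\subset X$, let $\osc(\psi,W)$ be the essential supremum of $|\psi(y)-\psi(y')|$ on $W\times W$.
Put
$$ \osc(\psi,\eps,x):=\osc(\psi,B_d(x,\eps)),
\qquad
\osc_1(\psi,\eps):=\int\osc(\psi,\eps,x)\,d\mu(x). $$
Given $\alpha\in(0,1]$ and $A>0$, Keller's space $\Hs^{\alpha,1}(\mu)$, introduced in~\cite{Kel85}, is formed by the elements~$\psi$ of $\Ls^1(\mu)$ for which
$$ |\psi|_{\alpha,1}:=\sup_{0<\eps\le A}\eps^{-\alpha}\osc_1(\psi,\eps) $$
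is finite.
Its norm is $\|\psi\|_{\alpha,1}:=\|\psi\|_1+|\psi|_{\alpha,1}$.

\subsection{Statement of results}
Let $(f,X)$ be admissible and let $\varphi\colon X\to\R$ be continuous.
The \emph{pressure} $P(f,\varphi)$ is the supremum of $h_\nu(f)+\int\varphi\,d\nu$ over the $f$-invariant Borel probability measures~$\nu$ on~$X$, where $h_\nu(f)$ is the entropy of~$\nu$.
The maximizers are the \emph{equilibrium states}.
The supremum in~\eqref{e:hyperbolic} is taken over~$X$.
A Borel probability measure~$\mu$ on~$X$ is \emph{$\gamma$-conformal}, for a function $\gamma\ge0$, if $\mu(f(E))=\int_E\gamma\,d\mu$ whenever $f$ is injective on the Borel set $E\subset X$.
The \emph{transfer operator} is
$$ \cL_\varphi\psi(x):=\sum_{y\in f^{-1}(x)}e^{\varphi(y)}\psi(y). $$

\begin{theoalph}
\label{t:conformal}
If $(f,X)$ is admissible and $\varphi\colon X\to\R$ is H\"older continuous and hyperbolic, then there is an atom-free $\exp(P(f,\varphi)-\varphi)$-conformal measure.
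Every such measure has support~$X$.
\end{theoalph}

\begin{theoalph}
\label{t:main}
Let $(f,X)$ be admissible, and let $\varphi\colon X\to\R$ be hyperbolic and H\"older continuous of exponent $\alpha\in(0,1]$.
Put $\lambda:=\exp(P(f,\varphi))$, and let $\mu$ be any atom-free $\lambda e^{-\varphi}$-conformal measure.
For every $A>0$ there are $\rho\in(0,1)$ and $C>0$ with the following properties.
\begin{description}
\item[Spectral gap]
$\cL_\varphi$ is a bounded operator on $\Hs^{\alpha,1}(\mu)$.
It has $\lambda$ as an algebraically simple eigenvalue, and the rest of its spectrum lies in the disc $B(0,\rho\lambda)$.
\item[Equilibrium state]
The potential $\varphi$ has exactly one equilibrium state~$\nu$.
It satisfies $\nu\ll\mu$ and $h_\nu(f)>0$.
For all $n\ge1$, all bounded measurable $\phi\colon X\to\C$, and all $\psi\in\Hs^{\alpha,1}(\mu)$,
$$ \left|\int\phi\circ f^n\cdot\psi\,d\nu-\int\phi\,d\nu\int\psi\,d\nu\right|
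\le C\|\phi\|_\infty\|\psi\|_{\alpha,1}\,\rho^n. $$
\item[Real analyticity of pressure]
If $\chi\colon X\to\R$ is H\"older continuous, of any exponent, then $P(f,\varphi+t\chi)$ is a real analytic function of~$t$ near~$0$.
\end{description}
\end{theoalph}

With $X=J(f)$, Theorem~\ref{t:main} gives the main theorem of~\cite{LRL14}.
Theorem~\ref{t:conformal} supplies the measure that appears in it; this is the topologically exact case of~\cite[Theorem~A]{LRL14}.

\begin{rema}
In~\cite[Theorem~B]{LRL14} the same letter denotes the radius of the disc and the rate of mixing.
The rate has to be divided by~$\lambda$, as it is above and in~\cite{CM26}, since adding a constant to~$\varphi$ changes~$\lambda$ but not~$\nu$.
For instance, take $f(x)=2x^2-1$ on $[-1,1]$ and $\varphi$ constant, so that $\mu=\nu$ is the arcsine law.
For $\phi(x)=x$ and $\psi(\cos t)=\sum_{k\ge0}4^{-k}\cos(2^kt)$ the correlations equal $4^{-n}/2$, however small $\lambda$ is.
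\end{rema}

The individual ideas used below are known; the contribution of this note is the short route through them.
The combination of Rokhlin's formula with Jensen's inequality goes back to Ledrappier~\cite{Led74} and Walters~\cite{Wal75}.
The eigenfunctional is an instance of Krein's theorem on positive operators~\cite{KR48}, which we reprove in a few lines.
For weights of bounded variation, conformal measures and the link between spectral radius and pressure are found in~\cite{HK82,BK90,LSV98}.
Lemma~\ref{l:oscillation} is a form of Keller's Lasota--Yorke inequality~\cite{Kel85}; see also~\cite{Sau00}, and~\cite{But13} for a related family of spaces.
Liverani, Saussol, and Vaienti~\cite{LSV98}, whose work is the closest in spirit, already replaced compactness by a covering property, using Hilbert metrics on cones of functions of bounded variation.
We use instead a Doeblin argument in an adapted norm, in the manner of Hairer and Mattingly~\cite{HM11}; compare~\cite{GNS15}.
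That differentiability of the pressure forces uniqueness is classical~\cite[Chapter~9]{Wal82}.

\subsection{Organization}
The inequality between pressure and spectral radius is proved in~\S\ref{s:pressure}, and the conformal measure is constructed in~\S\ref{s:conformal}.
The contraction argument is in~\S\ref{s:gap}.
Both theorems are deduced in~\S\ref{s:proofs}.

\section{Iterated preimages and pressure}
\label{s:pressure}
From now on $(f,X)$ is a fixed admissible pair.
For a continuous potential~$\varphi$, the operator $\cL_\varphi$ is positive, so the norm of $\cL_\varphi^n$ on bounded Borel functions is $\sup_X\cL_\varphi^n\one$.
Its spectral radius on that space is therefore
$$ r(\varphi):=\lim_{n\to\infty}\Bigl(\sup_X\cL_\varphi^n\one\Bigr)^{1/n}. $$

\begin{prop}
\label{p:pressure}
Every continuous $\varphi\colon X\to\R$ satisfies $P(f,\varphi)\le\log r(\varphi)$.
\end{prop}

We first fix some terms.
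An \emph{interval of~$X$} is the intersection of~$X$ with an interval of~$\R$.
An \emph{$n$-lap} is the intersection of~$X$ with a subinterval of~$I$ on which $f^n$ is injective.
The set~$X$ has a finite partition into $n$-laps, and each point has a neighborhood in~$X$ that is a union of two $n$-laps.
Because $f^{-1}(X)=X$, the map $f^n$ sends an $n$-lap~$Z$ onto an interval of~$X$ by a monotone homeomorphism, and
\begin{equation}
\label{e:branch}
\cL_\varphi^n(\psi\one_Z)=
\begin{cases}
\bigl(e^{S_n(\varphi)}\psi\bigr)\circ(f^n|_Z)^{-1}&\text{on } f^n(Z),\\
0&\text{elsewhere.}
\end{cases}
\end{equation}
In particular, if $\psi$ is continuous, then $\cL_\varphi^n\psi$ is continuous outside a finite set.
Exactness implies that $X$ has no isolated points, and that each nonempty open subset~$U$ of~$X$ satisfies $f^m(U)=X$ for all large~$m$.

The proposition is a consequence of Rokhlin's formula, in the following form.

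\begin{lemm}
\label{l:rokhlin}
Let $\nu$ be an invariant probability measure on~$X$, and let $n\ge1$.
There is a Borel function $q\colon X\to[0,\infty)$ such that
\begin{equation}
\label{e:q}
\int\psi\,d\nu=\int\sum_{y\in f^{-n}(x)}q(y)\psi(y)\,d\nu(x)
\quad\text{for all Borel }\psi\ge0.
\end{equation}
Every such function satisfies $n\,h_\nu(f)=-\int\log q\,d\nu$.
\end{lemm}

\begin{proof}
Put $T:=f^n|_X$, and let $\cB$ be the Borel $\sigma$-algebra of~$X$.

\partn{1}
Take a finite partition of~$X$ into $n$-laps, and suppose that $x<x'$ have the same itinerary under~$T$.
Then every iterate of~$T$ is injective on $X\cap[x,x']$, so no iterate maps $X\cap(x,x')$ onto~$X$.
By exactness $X\cap(x,x')$ is empty.
Thus $x'$ belongs to the countable set~$R$ of right endpoints of the gaps of~$X$, while $x\notin R$ because $x$ is not isolated.
Refining the partition by $\{R,X\setminus R\}$, we get a finite Borel partition~$\xi$ whose itineraries separate points.
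An injective Borel map between standard Borel spaces is a Borel isomorphism onto its image, so $\bigvee_{k\ge0}T^{-k}\xi=\cB$.
For a finite partition with this property, the Kolmogorov--Sinai theorem~\cite[Chapter~4]{Wal82} states that $h_\nu(T)=H_\nu(\xi\mid T^{-1}\cB)$.

\partn{2}
For $E\in\xi$ we have $T_*(\nu|_E)\le\nu$, so $T_*(\nu|_E)$ has a density~$q_E$ with respect to~$\nu$, which vanishes outside~$T(E)$.
As $T$ is injective on~$E$, condition~\eqref{e:q} says precisely that $q\circ(T|_E)^{-1}=q_E$ almost everywhere on~$T(E)$, for each~$E$.
Hence $q$ exists, and almost everywhere on~$E$ it equals $q_E\circ T$.
The latter is the conditional expectation of $\one_E$ given $T^{-1}\cB$.
So $-\int\log q\,d\nu=H_\nu(\xi\mid T^{-1}\cB)=h_\nu(T)=n\,h_\nu(f)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:pressure}]
Let $\nu$, $n$, and $q$ be as in the lemma, and note that $q>0$ almost everywhere.
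By Jensen's inequality and~\eqref{e:q},
\begin{align*}
n\left(h_\nu(f)+\int\varphi\,d\nu\right)
&=\int\log\frac{e^{S_n(\varphi)}}{q}\,d\nu\\
&\le\log\int_{\{q>0\}}\frac{e^{S_n(\varphi)}}{q}\,d\nu
\le\log\int\cL_\varphi^n\one\,d\nu.
\end{align*}
Bound the last integral by $\sup_X\cL_\varphi^n\one$, divide by~$n$, and let $n\to\infty$.
\end{proof}

\section{Conformal measure}
\label{s:conformal}
Here we construct a conformal measure, with $r(\varphi)$ in place of $\exp(P(f,\varphi))$.
The two numbers are shown to agree in~\S\ref{s:proofs}.

\begin{prop}
\label{p:conformal}
If $\varphi$ is continuous and hyperbolic, then there is an atom-free $r(\varphi)e^{-\varphi}$-conformal measure.
\end{prop}

If $f$ is injective on~$E$, then $\cL_\varphi(e^{-\varphi}\one_E)=\one_{f(E)}$.
By linearity and monotone convergence it follows that, for $\lambda>0$, a probability measure~$\mu$ is $\lambda e^{-\varphi}$-conformal if and only if
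\begin{equation}
\label{e:eigenmeasure}
\int\cL_\varphi\psi\,d\mu=\lambda\int\psi\,d\mu
\quad\text{for all Borel }\psi\ge0.
\end{equation}
Such a measure has support~$X$.
Indeed, if $U$ is open and $f^m(U)=X$, then $\cL_\varphi^m\one_U>0$ everywhere, so $\mu(U)>0$.

\begin{proof}[Proof of Proposition~\ref{p:conformal}]
Write $\cL:=\cL_\varphi$ and $r:=r(\varphi)$.

\partn{1} \emph{An eigenfunctional.}
For $s>r$ put $R_s:=\sum_{n\ge0}s^{-n}\cL^n$, $u_s:=R_s\one$, and $M_s:=\sup_X u_s$.
We have
$$ \one\le u_s
\quad\text{and}\quad
\cL u_s=s(u_s-\one)\le s(1-1/M_s)u_s. $$
Iterating gives $r\le s(1-1/M_s)$, so $M_s\to\infty$ as $s\downarrow r$.
Choose $x_s$ with $u_s(x_s)\ge M_s/2$, and for bounded Borel~$\psi$ put $\ell_s(\psi):=R_s\psi(x_s)/u_s(x_s)$.
This is a positive functional with $\ell_s(\one)=1$, and
$$ \ell_s(\cL\psi)=s\,\ell_s(\psi)-s\,\psi(x_s)/u_s(x_s). $$
Let $\ell$ be a weak$^*$ cluster point of $\ell_s$ as $s\downarrow r$, in the dual of the space of bounded Borel functions.
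Then $\ell$ is positive, $\ell(\one)=1$, and $\ell\circ\cL=r\ell$.

\partn{2} \emph{The measure.}
By~\eqref{e:branch}, each $n$-lap~$Z$ satisfies
$$ \ell(\one_Z)=r^{-n}\ell(\cL^n\one_Z)\le r^{-n}\sup_Xe^{S_n(\varphi)}. $$
By Proposition~\ref{p:pressure} and hyperbolicity, the right side is less than~$1$ for some~$n$, so it tends to~$0$ along the multiples of that integer.
Every point has a neighborhood made of two $n$-laps.
Hence, given a finite set $Y\subset X$ and $\eps>0$, there is a continuous $\eta\colon X\to[0,1]$ that equals~$1$ near~$Y$ and has $\ell(\eta)<\eps$.

Let $\mu$ be the probability measure that represents~$\ell$ on continuous functions.
Then $\mu(Y)<\eps$, so $\mu$ has no atoms.
If $\psi$ is bounded and continuous outside~$Y$, then $(1-\eta)\psi$ is continuous, so $|\ell(\psi)-\int\psi\,d\mu|\le2\eps\sup_X|\psi|$.
Thus $\ell(\psi)=\int\psi\,d\mu$ for every bounded~$\psi$ with finitely many discontinuities.
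This gives~\eqref{e:eigenmeasure}, with $\lambda=r$, for continuous~$\psi$.
Each side of~\eqref{e:eigenmeasure} is the integral of~$\psi$ against a finite Borel measure, so the identity holds in general.
\end{proof}

\section{Keller spaces and contraction}
\label{s:gap}
In this section $\varphi$ is hyperbolic and H\"older continuous of exponent~$\alpha$, the number $\lambda$ satisfies $\lambda\ge\exp(P(f,\varphi))$, and $\mu$ is an atom-free $\lambda e^{-\varphi}$-conformal measure.
Put $L:=\lambda^{-1}\cL_\varphi$.
By~\eqref{e:eigenmeasure}, $L$ acts on $\Ls^1(\mu)$, preserves integrals, and does not increase $\|\cdot\|_1$.

\begin{prop}
\label{p:gap}
For every $A>0$ the operator $L$ is bounded on $\Hs^{\alpha,1}(\mu)$.
There is $h\in\Hs^{\alpha,1}(\mu)$ with $Lh=h$, $\int h\,d\mu=1$, and $\essinf h>0$, and there are $C>0$ and $\sigma\in(0,1)$, such that
$$ \left\|L^n\psi-h\int\psi\,d\mu\right\|_{\alpha,1}\le C\sigma^n\|\psi\|_{\alpha,1}
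\quad\text{for all } n\ge0\text{ and }\psi\in\Hs^{\alpha,1}(\mu). $$
\end{prop}

The proof is in~\S\ref{ss:contraction}, after two lemmas.
We write $\|\psi\|_W$ for the essential supremum of~$|\psi|$ on~$W$.
When $\mu(W)=0$, both $\|\psi\|_W$ and $\osc(\psi,W)$ are taken to be~$0$.
Diameters are Euclidean.

\subsection{Elementary facts about Keller spaces}
The following lemma is standard, see~\cite{Kel85}.
It does not involve the dynamics.

\begin{lemm}
\label{l:keller}
Let $A>0$ and $\psi\in\Hs^{\alpha,1}(\mu)$.
\begin{enumerate}
\item[1.]
If $\cZ$ is a finite partition of~$X$ into intervals of measure less than~$A$, then
\begin{align}
\label{e:darboux}
\sum_{Z\in\cZ}\mu(Z)\osc(\psi,Z)&\le A^\alpha|\psi|_{\alpha,1},\\
\label{e:sup}
\sum_{Z\in\cZ}\mu(Z)\|\psi\|_Z&\le\|\psi\|_1+A^\alpha|\psi|_{\alpha,1}.
\end{align}
\item[2.]
For every $\eps>0$ and every interval~$Z$ of~$X$ of positive measure,
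\begin{equation}
\label{e:diam}
\int_Z\diam\bigl(Z\cap B_d(y,\eps)\bigr)^\alpha\,d\mu(y)\le\mu(Z)^{1-\alpha}(2\eps\diam Z)^\alpha.
\end{equation}
\item[3.]
There is $C$, independent of~$\psi$, such that $\|\psi\|_\infty\le C\|\psi\|_{\alpha,1}$ and $\osc_1(\psi,\eps)\le C\eps^\alpha\|\psi\|_{\alpha,1}$ for all $\eps>0$.
So all values of~$A$ give the same space, with equivalent norms.
\item[4.]
$\Hs^{\alpha,1}(\mu)$ is complete, it contains the H\"older functions of exponent~$\alpha$, and multiplication is a bounded bilinear operation on it.
\end{enumerate}
\end{lemm}

\begin{proof}
\partn{1}
For $x\in Z$ we have $Z\subset B_d(x,A)$, so $\osc(\psi,Z)\le\osc(\psi,A,x)$.
For almost every $x\in Z$ we have $\|\psi\|_Z\le|\psi(x)|+\osc(\psi,Z)$.
Integrate both inequalities.

\partn{2}
Put $F(s):=\mu(X\cap(-\infty,s])$.
Then $d(x,y)=|F(x)-F(y)|$, and $F_*\mu$ is Lebesgue measure on $[0,1]$.
Hence for each $s\in\R$,
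\begin{equation}
\label{e:ball}
\mu\{y\in X:|F(y)-F(s)|<\eps\}\le2\eps.
\end{equation}
The diameter of $Z\cap B_d(y,\eps)$ is at most the length of the set of $s\in[\inf Z,\sup Z]$ with $|F(y)-F(s)|<\eps$.
So Fubini's theorem gives~\eqref{e:diam} for $\alpha=1$, and H\"older's inequality gives the general case.

\partn{3}
The first bound follows from~\eqref{e:sup} for any fixed~$\cZ$.
For the second, use $\osc_1(\psi,\eps)\le2\|\psi\|_\infty$ when $\eps>A$.

\partn{4}
A Cauchy sequence converges in $\Ls^\infty(\mu)$ by part~3.
Each $\osc_1(\cdot,\eps)$ is a continuous seminorm on $\Ls^\infty(\mu)$, so the sequence converges in $\Hs^{\alpha,1}(\mu)$ as well.
H\"older functions belong to the space by~\eqref{e:diam} with $Z=X$.
Finally, $|\psi\psi'|_{\alpha,1}\le\|\psi\|_\infty|\psi'|_{\alpha,1}+\|\psi'\|_\infty|\psi|_{\alpha,1}$.
\end{proof}

\subsection{The oscillation estimate}
Put $g_n:=\lambda^{-n}e^{S_n(\varphi)}$ and $\theta_n:=\sup_Xg_n$.
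Hyperbolicity and $\lambda\ge\exp(P(f,\varphi))$ give $\theta_n<1$ for some~$n$.
Since $\theta_{kn}\le\theta_n^k$, we have $\inf_n\theta_n=0$.
As $f$ is Lipschitz, $g_n$ is H\"older continuous of exponent~$\alpha$, and it is bounded away from zero.
So there is $K_n$ such that
\begin{equation}
\label{e:holder}
2|g_n(y')-g_n(y)|\le K_n\,g_n(y)\,|y'-y|^\alpha\quad\text{for all } y,y'\in X.
\end{equation}
No control on the growth of~$K_n$ is needed.

\begin{lemm}
\label{l:oscillation}
Let $\cZ$ be a finite partition of~$X$ into $n$-laps.
For all $\psi\in\Ls^\infty(\mu)$ and $\eps>0$,
$$ \osc_1(L^n\psi,\eps)\le\osc_1(\psi,\theta_n\eps)
+\sum_{Z\in\cZ}\|\psi\|_Z\Bigl(8\theta_n\eps+K_n\,\mu(Z)^{1-\alpha}(2\theta_n\eps\diam Z)^\alpha\Bigr). $$
\end{lemm}

\begin{proof}
Fix $Z\in\cZ$ of positive measure, and put $V:=f^n(Z)$ and $u:=L^n(\psi\one_Z)$.
For a Borel set $W\subset Z$ we have $\mu(W)=\int L^n\one_W\,d\mu$.
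By~\eqref{e:branch} it follows that $\mu(W)\le\theta_n\mu(f^n(W))$, and that $W$ is null if and only if $f^n(W)$ is.
We bound $\osc(u,\eps,x)$ according to the position of the interval $B:=B_d(x,\eps)$.
If $B$ misses~$V$, the oscillation is zero.

Suppose $B$ meets both~$V$ and $X\setminus V$.
Then $B$ contains $\inf V$ or $\sup V$, so by~\eqref{e:ball} these points~$x$ form a set of measure at most~$4\eps$.
On this set we use $\osc(u,\eps,x)\le2\theta_n\|\psi\|_Z$.

Suppose $B\subset V$, and let $y$ and $W$ be the preimages of $x$ and~$B$ under $f^n|_Z$.
The bound on measures gives $W\subset Z\cap B_d(y,\theta_n\eps)$.
Write $g_n\psi=g_n(y)\psi+(g_n-g_n(y))\psi$.
By~\eqref{e:holder},
$$ \osc(u,\eps,x)=\osc(g_n\psi,W)\le g_n(y)\Phi(y)=L^n(\Phi\one_Z)(x), $$
where
$$ \Phi(y):=\osc(\psi,\theta_n\eps,y)+K_n\|\psi\|_Z\diam\bigl(Z\cap B_d(y,\theta_n\eps)\bigr)^\alpha. $$

Since $L^n$ preserves integrals, the three cases give
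$$ \osc_1(u,\eps)\le8\theta_n\eps\|\psi\|_Z+\int_Z\Phi\,d\mu. $$
Now apply~\eqref{e:diam} and sum over~$Z$.
\end{proof}

\subsection{Contraction}
\label{ss:contraction}

\begin{proof}[Proof of Proposition~\ref{p:gap}]
Lemma~\ref{l:oscillation} with $n=1$ and part~3 of Lemma~\ref{l:keller} show that $L$ is bounded.
The latter also shows that it is enough to treat one value of~$A$.
In part~1 we choose~$A$ and an equivalent norm.
In part~2 we prove the contraction, and in part~3 we conclude.

\partn{1} \emph{The norm.}
Choose $N$, and then $\delta>0$, so that $\theta:=\theta_N$ satisfies
$$ \theta^\alpha+16\theta+2K_N(2\theta\delta)^\alpha\le\tfrac1{10}. $$
Partition $X$ into finitely many $N$-laps of diameter at most~$\delta$, and let $A$ be the least positive number among their measures.
Cut each lap of measure $a>0$ into $\lfloor a/A\rfloor+1$ intervals of equal measure.
In the resulting partition~$\cZ$, each element is null or has measure in $[A/2,A)$.
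By~\eqref{e:sup},
$$ \sum_{Z\in\cZ}\|\psi\|_Z\le\frac2A\bigl(\|\psi\|_1+A^\alpha|\psi|_{\alpha,1}\bigr). $$
So for $\eps\le A$, Lemma~\ref{l:oscillation} gives
\begin{align*}
(A/\eps)^\alpha\osc_1(L^N\psi,\eps)
&\le\theta^\alpha A^\alpha|\psi|_{\alpha,1}
+A\bigl(8\theta+K_N(2\theta\delta)^\alpha\bigr)\sum_{Z\in\cZ}\|\psi\|_Z\\
&\le\tfrac1{10}\bigl(\|\psi\|_1+A^\alpha|\psi|_{\alpha,1}\bigr).
\end{align*}
In terms of the equivalent norm
$$ \|\psi\|_*:=\max\bigl\{\|\psi\|_1,\,4A^\alpha|\psi|_{\alpha,1}\bigr\}, $$
this implies $4A^\alpha|L^N\psi|_{\alpha,1}\le\frac12\|\psi\|_*$.
Hence $L^N$ does not increase $\|\cdot\|_*$, and for every positive multiple~$m$ of~$N$,
\begin{equation}
\label{e:half}
4A^\alpha|L^m\psi|_{\alpha,1}\le\tfrac12\|\psi\|_*.
\end{equation}

\partn{2} \emph{Functions of mean zero.}
Let $\cZ'$ be the set of elements of~$\cZ$ of positive measure.
Each of them has nonempty interior in~$X$.
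By exactness there is a positive multiple~$m$ of~$N$ such that $f^m(Z)=X$ for all $Z\in\cZ'$.
Put $c:=\inf_Xg_m\in(0,1)$, so that $L^m\one_Z\ge c\ge c\mu(Z)$ for $Z\in\cZ'$.
By~\eqref{e:darboux}, every nonnegative $\psi\in\Hs^{\alpha,1}(\mu)$ satisfies, almost everywhere,
\begin{equation}
\label{e:doeblin}
L^m\psi\ge c\sum_{Z\in\cZ'}\mu(Z)\essinf_Z\psi\ge c\bigl(\|\psi\|_1-A^\alpha|\psi|_{\alpha,1}\bigr).
\end{equation}

Now let $\psi$ be real, with $\int\psi\,d\mu=0$ and $\|\psi\|_*\le1$.
Its positive and negative parts satisfy $\|\psi^\pm\|_1=\frac12\|\psi\|_1$ and $A^\alpha|\psi^\pm|_{\alpha,1}\le\frac14$.
By~\eqref{e:doeblin}, both $L^m\psi^+$ and $L^m\psi^-$ are at least $b:=c\bigl(\frac12\|\psi\|_1-\frac14\bigr)$.
Therefore $|L^m\psi|\le(L^m\psi^+-b)+(L^m\psi^--b)$, and
$$ \|L^m\psi\|_1\le\|\psi\|_1-2b=(1-c)\|\psi\|_1+\tfrac c2\le1-\tfrac c2. $$
Together with~\eqref{e:half}, this shows that
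$$ \|L^m\psi\|_*\le\bigl(1-\tfrac c2\bigr)\|\psi\|_*
\quad\text{for all real }\psi\in\Hs^{\alpha,1}(\mu)\text{ of mean zero.} $$

\partn{3} \emph{Conclusion.}
Put $\sigma:=(1-c/2)^{1/m}$.
The operator $L$ is bounded and preserves the mean.
Applying part~2 to real and imaginary parts, we find $C'$ such that
\begin{equation}
\label{e:decay}
\|L^n\psi\|_{\alpha,1}\le C'\sigma^n\|\psi\|_{\alpha,1}
\quad\text{whenever }\int\psi\,d\mu=0.
\end{equation}
This applies to $L\one-\one$, so $L^n\one$ converges in $\Hs^{\alpha,1}(\mu)$.
The limit~$h$ is nonnegative, is fixed by~$L$, and has integral~$1$.
Since $L^N$ does not increase $\|\cdot\|_*$, we have $\|h\|_*\le\|\one\|_*=1$, and then~\eqref{e:doeblin} gives $h=L^mh\ge3c/4$.
The desired estimate is~\eqref{e:decay} applied to $\psi-h\int\psi\,d\mu$.
\end{proof}

\section{Proof of Theorems~\ref{t:conformal} and~\ref{t:main}}
\label{s:proofs}
It remains to identify the eigenvalue.

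\begin{lemm}
\label{l:equilibrium}
Let $\varphi$, $\lambda$, $\mu$, and~$h$ be as in~\S\ref{s:gap}.
Then $\lambda=\exp(P(f,\varphi))$, and $\nu:=h\mu$ is an equilibrium state for~$\varphi$.
\end{lemm}

\begin{proof}
For bounded Borel~$\psi$ we have $L(\psi\circ f\cdot h)=\psi\,Lh=\psi h$ almost everywhere, so $\nu$ is invariant.
Represent~$h$ by a Borel function lying between two positive constants, and put $q:=g_1h/(h\circ f)$.
For Borel $\psi\ge0$,
$$ \int\sum_{y\in f^{-1}(x)}q(y)\psi(y)\,d\nu(x)=\int L(h\psi)\,d\mu=\int\psi\,d\nu. $$
So Lemma~\ref{l:rokhlin} with $n=1$ and the invariance of~$\nu$ give
$$ h_\nu(f)=-\int\log g_1\,d\nu=\log\lambda-\int\varphi\,d\nu. $$
Thus $\log\lambda=h_\nu(f)+\int\varphi\,d\nu\le P(f,\varphi)\le\log\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:conformal}]
By Proposition~\ref{p:pressure}, the number $\lambda=r(\varphi)$ and the measure of Proposition~\ref{p:conformal} satisfy the hypotheses of~\S\ref{s:gap}.
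Lemma~\ref{l:equilibrium} then gives $r(\varphi)=\exp(P(f,\varphi))$.
The assertion about the support was proved after~\eqref{e:eigenmeasure}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $h$ and $\sigma$ be given by Proposition~\ref{p:gap}, put $\nu:=h\mu$, and fix $\rho\in(\sigma,1)$.

\partn{1} \emph{Spectral gap.}
The space $\Hs^{\alpha,1}(\mu)$ is the direct sum of $\C h$ and the closed hyperplane of functions of mean zero.
Both are invariant under $\cL_\varphi=\lambda L$.
On the first $\cL_\varphi$ is multiplication by~$\lambda$, and on the second its spectral radius is at most $\sigma\lambda<\rho\lambda$.

\partn{2} \emph{Entropy and correlations.}
By Lemma~\ref{l:equilibrium}, $\nu$ is an equilibrium state.
For $n$ as in~\eqref{e:hyperbolic} we have $h_\nu(f)=P(f,\varphi)-\int\frac1nS_n(\varphi)\,d\nu>0$.
For every $n\ge1$,
$$ \int\phi\circ f^n\cdot\psi\,d\nu-\int\phi\,d\nu\int\psi\,d\nu
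=\int\phi\cdot\left(L^n(\psi h)-h\int\psi h\,d\mu\right)d\mu. $$
The bound on correlations follows from Proposition~\ref{p:gap} and part~4 of Lemma~\ref{l:keller}.

\partn{3} \emph{Analyticity.}
Choose $\beta\in(0,\alpha]$ so that $\chi$ is H\"older continuous of exponent~$\beta$.
So is~$\varphi$, and everything above applies to $\Hs^{\beta,1}(\mu)$.
By part~4 of Lemma~\ref{l:keller}, the operators $T_t\psi:=\cL_\varphi(e^{t\chi}\psi)$ on this space depend holomorphically on $t\in\C$.

We use the following perturbation theorem~\cite[Chapter~VII, \S1.3]{Kat76}.
Let $T_t$ be a holomorphic family of bounded operators on a Banach space.
Suppose that $T_0$ has an algebraically simple nonzero eigenvalue, and that the rest of its spectrum lies in a disc about~$0$ of radius smaller than the modulus of this eigenvalue.
Then the same is true of~$T_t$ for $t$ near~$0$, and the eigenvalue~$\kappa(t)$ and its spectral projection~$\Pi_t$ are holomorphic in~$t$.

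In particular $\kappa(t)^{-n}T_t^n\one\to\Pi_t\one$ in $\Hs^{\beta,1}(\mu)$, and hence in $\Ls^\infty(\mu)$.
For small~$t$ the limit is nonzero, because $\Pi_0\one=h$.
Therefore
\begin{equation}
\label{e:growth1}
\lim_{n\to\infty}\frac1n\log\|T_t^n\one\|_{\Ls^\infty(\mu)}=\log|\kappa(t)|.
\end{equation}
Now let $t$ be real and small.
Then $T_t=\cL_{\varphi+t\chi}$, and $\varphi+t\chi$ is hyperbolic, since each side of~\eqref{e:hyperbolic} changes by at most $|t|\sup_X|\chi|$.
Let $\mu_t$ be the measure given by Theorem~\ref{t:conformal} for this potential.
Proposition~\ref{p:gap}, applied to $\varphi+t\chi$ and~$\mu_t$, gives
\begin{equation}
\label{e:growth2}
\lim_{n\to\infty}\frac1n\log\|T_t^n\one\|_{\Ls^\infty(\mu_t)}=P(f,\varphi+t\chi).
\end{equation}
The function $T_t^n\one$ is continuous outside a finite set~$Y$, and both $\mu$ and $\mu_t$ are atom-free with support~$X$.
So the norms in~\eqref{e:growth1} and~\eqref{e:growth2} are both equal to $\sup_{X\setminus Y}T_t^n\one$.
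Hence $P(f,\varphi+t\chi)=\log|\kappa(t)|$, which is real analytic near $t=0$.

\partn{4} \emph{Uniqueness.}
Let $\nu'$ be any equilibrium state for~$\varphi$, and let $\chi\colon X\to\R$ be H\"older continuous.
By the definition of pressure,
$$ P(f,\varphi+t\chi)\ge P(f,\varphi)+t\int\chi\,d\nu'\quad\text{for all } t\in\R, $$
with equality at $t=0$.
By part~3 the left side is differentiable at~$0$, so its derivative there is $\int\chi\,d\nu'$.
The same holds for~$\nu$.
Thus $\nu'$ and~$\nu$ give the same integral to each H\"older function, and so $\nu'=\nu$.
\end{proof}

\end{document}
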